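\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\dom}{\gamma}
\newcommand{\wcol}{\operatorname{wcol}}

\title{On the ratio of distance $r$-domination and $2r$-independence numbers in sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvořák~\cite{apxdomin,apxlp} proved that the distance $r$ domination number of a graph with weak $2r$-coloring
number $w$ is at most $w^2$ times its distance $2r$ independence number, and he bounded the integrality gaps of both parameters.
We replace the factor $w^2$ by $w\cdot O(\log w)^r$, and for each $r\ge 3$ we show that a factor of order $w\log^{r-1} w$ is necessary.
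We also determine the order of magnitude of both integrality gaps in terms of weak coloring numbers.
\end{abstract}

Let $G$ be a graph and let $r$ be a positive integer. We write $N_r[v]$ for the ball of radius $r$ around a vertex $v$.
A set of vertices is \emph{$r$-dominating} if it meets all these balls, and it is \emph{$2r$-independent} if the balls
around its elements are pairwise disjoint. Let $\dom_r(G)$ be the smallest size of an $r$-dominating set and let $\alpha_{2r}(G)$
be the largest size of a $2r$-independent set. For a weighting $x$ of the vertices and a set $S$, let $x(S)=\sum_{v\in S}x_v$.
The two parameters have the relaxations
\begin{align*}
\dom^\star_r(G)&=\min\{x(V(G)): x\ge 0,\ x(N_r[v])\ge 1\text{ for all }v\},\\
\alpha^\star_{2r}(G)&=\max\{y(V(G)): y\ge 0,\ y(N_r[v])\le 1\text{ for all }v\},
\end{align*}
and LP duality gives $\alpha_{2r}(G)\le\alpha^\star_{2r}(G)=\dom^\star_r(G)\le\dom_r(G)$.

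In sparse graphs, these inequalities can be reversed up to factors that depend on the weak coloring numbers of Kierstead and Yang~\cite{ky}.
Given a linear ordering of $V(G)$, let $Q_k(v)$ consist of the vertices $g$ such that some path of length at most $k$
from $v$ to $g$ has $g$ as its smallest vertex; in particular, $v\in Q_k(v)$. The \emph{weak $k$-coloring number} of the ordering is
$\max_v |Q_k(v)|$, and $\wcol_k(G)$ is the least value attained by an ordering. The following two results of Dvořák are the ones we improve.

\begin{theorem}[Dvořák~\cite{apxdomin}]\label{thm-old1}
For all $G$ and $r$, we have $\dom_r(G)\le \wcol_{2r}^2(G)\alpha_{2r}(G)$.
\end{theorem}

\begin{theorem}[Dvořák~\cite{apxlp}]\label{thm-old2}
For all $G$ and $r$, we have
$$\frac{\dom_r(G)}{\wcol_r^2(G)}\le\dom^\star_r(G)=\alpha^\star_{2r}(G)\le 4\wcol_r^2(G)\wcol_{2r}(G)\alpha_{2r}(G).$$
\end{theorem}

He also showed that the radii are best possible: $\dom_r/\dom^\star_r$ is not bounded by any function of $\wcol_{r-1}$,
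and $\alpha^\star_{2r}/\alpha_{2r}$ is not bounded by any function of $\wcol_{2r-1}$.
For $r=1$, the ratio $\dom_1/\dom_1^\star$ is at most linear in $\wcol_1$~\cite{bansal,apxlp,sun}.
For general $r$, Amiri et al.~\cite{amiri} approximate $\dom_r$ within the factor $\wcol_{2r}$, which can be arbitrarily larger than $\wcol_r$.
As far as we know, the quadratic bounds have not been improved otherwise; they are the ones that appear in the recent papers~\cite{bdmm,bosek}.
Our main result is as follows.

\begin{theorem}\label{thm-main}
There is an absolute constant $C$ such that for every positive integer $r$ and every graph $G$ with at least one edge,
\begin{equation}\label{eq-chain}
\frac{\dom_r(G)}{\wcol_r(G)\bigl(1+\ln\wcol_r(G)\bigr)}\le\dom^\star_r(G)=\alpha^\star_{2r}(G)\le 2\wcol_{2r}(G)\alpha_{2r}(G)
\end{equation}
and
\begin{equation}\label{eq-near}
\dom_r(G)\le \wcol_{2r}(G)\bigl(C\ln\wcol_{2r}(G)\bigr)^r\alpha_{2r}(G).
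\end{equation}
\end{theorem}

The two inequalities in (\ref{eq-chain}) have short proofs, which yield polynomial-time algorithms; the first algorithm needs the ordering as a part of its input.
Each of the two gaps can be at least linear in the corresponding weak coloring number, and so (\ref{eq-near}) cannot be obtained by multiplying bounds on them.
Its proof does not use linear programming, and it does not give an efficient algorithm.

It is natural to hope that the logarithms in Theorem~\ref{thm-main} can be removed. For $r\ge 3$, they cannot.

\begin{theorem}\label{thm-lower}
Fix a positive integer $r$. For every sufficiently large $w$, there exists
\begin{itemize}
\item[(a)] if $r\ge 3$, a graph with $\wcol_r\le w$ and $\dom_r/\dom^\star_r\ge(1-o(1))w\ln w$;
\item[(b)] a graph with $\wcol_{2r}\le w$ and $\alpha^\star_{2r}/\alpha_{2r}\ge(w-3r)/4$;
\item[(c)] if $r\ge 3$, a graph with $\wcol_{2r}\le w$ and $\dom_r/\alpha_{2r}\ge c_rw\ln^{r-1}w$, where $c_r>0$ depends only on $r$.
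\end{itemize}
\end{theorem}

Thus, for $r\ge 3$ the first inequality in (\ref{eq-chain}) is asymptotically exact. In Corollary~\ref{cor-hard} we show that
the resulting approximation ratio is also optimal up to a constant factor unless $\text{P}=\text{NP}$.
For $r\le 2$, the gap $\dom_r/\dom_r^\star$ is at most linear (Lemma~\ref{lemma-two}).
The second inequality in (\ref{eq-chain}) is tight up to a constant factor for every $r$; part (b) is witnessed by Dvořák's subdivided cliques.

We fall short of determining the exact order of the largest ratio $\dom_r/\alpha_{2r}$ over graphs with $\wcol_{2r}\le w$.
For $r=1$ it is $\Theta(w)$, by Observation~\ref{obs-one} and part (b). For $r\ge 3$ it lies between $\Omega(w\log^{r-1}w)$ and $O(w\log^r w)$,
and for $r=2$ between $\Omega(w)$ and $O(w\log^2w)$.

\section{Weak coloring numbers and subdivisions}\label{sec-wcol}

Fix an ordering of $V(G)$. We say that $u$ \emph{points to} $v$ \emph{through} $g$ \emph{at level} $a$ if $0\le a\le r$ and
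$g\in Q_{2r-a}(u)\cap Q_a(v)$. All our upper bounds rest on the following facts.

\begin{observation}\label{obs-basic}
\begin{itemize}
\item[(i)] If $u$ and $v$ are at distance at most $k$, then $Q_i(u)\cap Q_{k-i}(v)\neq\emptyset$ for some $i\in\{0,\ldots,k\}$.
In particular, among two vertices at distance at most $2r$, one points to the other.
\item[(ii)] If $g\in Q_i(u)$, $h\in Q_j(u)$, $i+j\le 2r$ and $g\le h$, then $g\in Q_{2r}(h)$.
\end{itemize}
\end{observation}
\begin{proof}
For (i), take the smallest vertex of a shortest path from $u$ to $v$. For (ii), the two paths from $u$ form a walk from $h$ to $g$
of length at most $2r$ whose smallest vertex is $g$.
\end{proof}

Our examples are built by joining \emph{branch vertices} by internally disjoint paths, called \emph{threads}.
We always place the internal vertices of threads after all branch vertices. A path that leaves a thread passes through one of its ends, which gives the following.

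\begin{observation}\label{obs-thread}
If $z$ is an internal vertex of a thread with ends $u$ and $v$, then $Q_k(z)$ is contained in the union of $Q_k(u)$, $Q_k(v)$ and the interior of the thread.
\end{observation}

In each example, only a set $A$ of \emph{terminals} is hard to dominate. For a graph $F$ and $A\subseteq V(F)$, define $\dom_r(F,A)$ and $\dom^\star_r(F,A)$
like $\dom_r(F)$ and $\dom_r^\star(F)$, but considering only the balls centered in $A$.
We dispose of the other vertices as in~\cite{apxdomin,apxlp}: let $F^+$ be obtained from $F$ by adding a vertex $z$ and a new path of length $r$ from $z$ to
each vertex of $V(F)\setminus A$.

\begin{lemma}\label{lemma-apex}
For nonempty $A$, the graph $F^+$ has the following properties.
\begin{itemize}
\item $\wcol_k(F^+)\le\wcol_k(F)+r$ for every $k$.
\item $\dom_r(F,A)\le\dom_r(F^+)\le\dom_r(F,A)+1$, and the same holds for $\dom_r^\star$.
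\item If every two terminals are at distance at most $2r$ in $F$, then $\alpha_{2r}(F^+)\le 2$.
\end{itemize}
\end{lemma}
\begin{proof}
Extend an ordering of $F$ by putting $z$ first and the other new vertices last. For $v\in V(F)$, the set $Q_k(v)$ gains at most the vertex $z$.
For an internal vertex of the new path to $v$, the corresponding set is contained in the union of $Q_k(v)$ and the interior of that path.
This gives the first claim.

The ball $N_r[z]$ consists exactly of the non-terminals. Hence no path of length at most $r$ ending in a terminal contains $z$, and each new vertex other than $z$
can be replaced by the end of its path in $F$ when dominating $A$. This gives the second claim.
Finally, a $2r$-independent set contains at most one vertex of $N_r[z]$, which gives the third.
\end{proof}

\section{Domination}\label{sec-dom}

We reduce the rounding of a fractional dominating set to the following classical result.

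\begin{theorem}[Lovász~\cite{lovasz}]\label{thm-lovasz}
Suppose that every element belongs to at most $d$ members of a set system, and that $x$ is a non-negative weighting of the elements
giving each member weight at least $1$. Then the greedy algorithm finds a set that meets all members and whose size is at most $1+\ln d$ times the total weight.
\end{theorem}

\begin{theorem}\label{thm-dom}
Given a graph $G$ and an ordering with weak $r$-coloring number $w$, an $r$-dominating set of size at most $w(1+\ln w)\dom_r^\star(G)$
can be found in polynomial time.
\end{theorem}
\begin{proof}
Let $x$ be an optimal solution of the program for $\dom^\star_r(G)$. For a vertex $h$ and $0\le j\le r$, let $C_j(h)=\{u:h\in Q_j(u)\}$, so that
$C_0(h)\subseteq\dots\subseteq C_r(h)$. Call $h$ \emph{heavy} if $x(C_r(h))\ge 1/w$, and in that case let $C(h)$ be the first of the sets $C_j(h)$ of weight at least $1/w$.
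A vertex $u$ belongs to $C(h)$ only if $h\in Q_r(u)$, and thus for at most $w$ vertices $h$.
Theorem~\ref{thm-lovasz}, applied with the weighting $wx$, gives a set $D$ of size at most $w(1+\ln w)\dom^\star_r(G)$ meeting $C(h)$ for every heavy $h$.

Consider a vertex $v$. For $h\in Q_r(v)$, let $\rho(h)$ be the least $i$ such that $h\in Q_i(v)$. By Observation~\ref{obs-basic}(i),
$$N_r[v]=\bigcup_{h\in Q_r(v)}C_{r-\rho(h)}(h).$$
One of these at most $w$ sets has weight at least $1/w$. The corresponding vertex $h$ is heavy and $C(h)\subseteq C_{r-\rho(h)}(h)\subseteq N_r[v]$. Hence $D$ meets $N_r[v]$.
\end{proof}

For $r=1$, it is shown in~\cite{apxlp} that $\dom_1(G)\le(2\wcol_1(G)-1)\dom_1^\star(G)$. The threshold rounding used there and in~\cite{bansal} extends to $r=2$.

\begin{lemma}\label{lemma-two}
Every graph $G$ satisfies $\dom_2(G)\le(2\wcol_2(G)-1)\dom_2^\star(G)$.
\end{lemma}
\begin{proof}
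Fix an ordering with weak $2$-coloring number $w=\wcol_2(G)$ and an optimal solution $x$. Let $D=\{v:x_v\ge 1/(2w-1)\}$, and let $P$ be a maximal
$2$-independent set among the vertices at distance more than $2$ from $D$. Then $D\cup P$ is $2$-dominating.

Let $v\in P$. Each $u\in N_2[v]$ lies outside $D$, and either $u\in Q_2(v)\setminus\{v\}$ or $Q_2(u)$ meets $Q_1(v)$.
The vertices of the first kind have total weight at most $(w-1)/(2w-1)$, so those of the second kind have weight at least $w/(2w-1)$.
The sets $Q_1(v)$ for $v\in P$ are disjoint, and thus each $u$ is of the second kind for at most $w$ vertices $v$.
It follows that $|P|\le(2w-1)x(V(G)\setminus D)$, while $|D|\le(2w-1)x(D)$.
\end{proof}

For $r\ge 3$, distance domination can express the product of two covering problems. Let $H$ be a $k$-uniform hypergraph with at least one edge, and let $\tau(H)$ be the least size of
a set meeting all its edges. Let $B$ be the incidence graph of a set cover instance with optimum $\sigma(B)$ and fractional optimum $\sigma^\star(B)$;
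its vertices are \emph{elements} and \emph{sets}. Take a copy $B_i$ of $B$ for each $i\in V(H)$. For each edge $e$ of $H$ and each choice of one element from each copy $B_i$ with $i\in e$,
add a terminal joined to the $k$ chosen elements by threads of length $r-1$. Let $F$ be the resulting graph and $A$ the set of terminals.

\begin{lemma}\label{lemma-product}
Let $r\ge 3$, and suppose that every ball of radius $r$ in $B$ contains at most $n$ elements. Then $\wcol_r(F^+)\le k+n+2r$,
$$\dom_r(F,A)=\tau(H)\sigma(B),\qquad\text{and}\qquad\dom^\star_r(F,A)\le\frac{|V(H)|}{k}\sigma^\star(B).$$
\end{lemma}
\begin{proof}
Since $2(r-1)>r$, no path of length at most $r$ contains two whole threads. Order the elements first, then the sets, and then the terminals.
If $v$ is an element or a set, then apart from $v$, the set $Q_r(v)$ contains only elements at distance at most $r$ from $v$ in the same copy of $B$.
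If $v$ is a terminal, then $Q_r(v)$ consists of $v$ and its $k$ elements. Observation~\ref{obs-thread} and Lemma~\ref{lemma-apex} give the bound on $\wcol_r(F^+)$.

A set $S$ is within distance $r$ of exactly those terminals that are joined to an element of $S$.
For any other vertex, the terminals within distance $r$ are all joined to one common element. Hence we may dominate $A$ using sets only.
A collection of sets dominates $A$ if and only if each edge of $H$ contains an index $i$ such that the collection covers all elements of $B_i$.
This gives $\dom_r(F,A)$. For the last claim, use an optimal fractional cover divided by $k$ in each copy of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lower}(a)]
We use the standard random instance of set cover. Fix a small $\delta>0$, take $n$ elements and $m=\lceil\ln^2n\rceil$ sets, and put each element into each set independently with probability $\delta$.
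By the Chernoff bound, with probability tending to $1$ each element is in at least $(1-\delta)\delta m$ sets, and then $\sigma^\star(B)\le 1/((1-\delta)\delta)$.
Any given $t\le(1-\delta)^2\delta^{-1}\ln n$ sets miss a given element with probability $(1-\delta)^t\ge n^{\delta-1}$, so they form a cover with probability at most $\exp(-n^\delta)$.
There are at most $2^m$ collections of sets. Letting $\delta$ tend to $0$ slowly, we get instances with $\sigma(B)/\sigma^\star(B)\ge(1-o(1))\ln n$.

Let $n=\lfloor k/\ln k\rfloor$, where $k$ is largest such that $k+n+2r\le w$, and let $H$ be the complete $k$-uniform hypergraph on $k^2$ vertices.
By Lemmas~\ref{lemma-apex} and~\ref{lemma-product}, $\wcol_r(F^+)\le w$ and
\[\frac{\dom_r(F^+)}{\dom^\star_r(F^+)}\ge\frac{(k^2-k+1)\sigma(B)}{k\sigma^\star(B)+1}\ge(k-2)\frac{\sigma(B)}{\sigma^\star(B)}\ge(1-o(1))w\ln w.\qedhere\]
\end{proof}

\begin{corollary}\label{cor-hard}
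For every $r\ge 3$ there exists $c>0$ such that for all sufficiently large $w$, it is NP-hard to approximate $\dom_r$ within the factor $cw\ln w$ in graphs
given together with an ordering of weak $r$-coloring number at most $w$.
\end{corollary}
\begin{proof}
We use two known gap reductions. For fixed large $k$, it is NP-hard to distinguish $\tau(H)\le t_1$ from $\tau(H)>(k-2)t_1$, given a $k$-uniform hypergraph $H$ and a number $t_1$~\cite{dgkr}.
For fixed large $\Delta$, it is NP-hard to distinguish $\dom_1(J)\le t_2$ from $\dom_1(J)>\frac12t_2\ln\Delta$, given a graph $J$ of maximum degree at most $\Delta$ and a number $t_2$~\cite{chlebik}.

Apply both reductions to the same formula, with $k=\lfloor w/3\rfloor$ and $\Delta=\lfloor k^{1/r}\rfloor-1$. Let $B$ describe the covering of $V(J)$ by closed neighborhoods.
Lemma~\ref{lemma-product} applies with $n=(\Delta+1)^r\le k$, and the graph $F^+$ has polynomial size. If the formula is satisfiable, then $\dom_r(F^+)\le t_1t_2+1\le 2t_1t_2$.
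Otherwise, $\dom_r(F^+)>\frac12(k-2)t_1t_2\ln\Delta$.
\end{proof}

\section{Independence}\label{sec-ind}

The proof of Theorem~\ref{thm-old2} passes through a relaxed notion of independence. It is better to round the fractional solution directly.
The averaging argument below is known from the study of $d$-intervals~\cite{alon,split}, and Dumas~\cite{dumas} analyzed the same greedy algorithm in terms of merge-width.

\begin{theorem}\label{thm-ind}
In any graph $G$, a $2r$-independent set of size at least $\frac{\alpha^\star_{2r}(G)}{2\wcol_{2r}(G)}$ can be found in polynomial time.
\end{theorem}
\begin{proof}
Let $y$ be an optimal solution of the program for $\alpha^\star_{2r}(G)$. For the analysis, fix an ordering with weak $2r$-coloring number $w=\wcol_{2r}(G)$.
The vertices to which $u$ points are covered by the balls $N_r[g]$ for $g\in Q_{2r}(u)$, and so their weight is at most $w$.
By Observation~\ref{obs-basic}(i), every set $U$ of vertices satisfies
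$$\sum_{u\in U}y_u\cdot y(N_{2r}[u]\cap U)\le 2\sum_{u\in U}y_u\cdot y(\{v:u\text{ points to }v\})\le 2w\cdot y(U).$$
Start with $U=V(G)$. While $y(U)>0$, select $u\in U$ minimizing $y(N_{2r}[u]\cap U)$ and delete $N_{2r}[u]$ from $U$.
Each step decreases $y(U)$ by at most $2w$, and the selected vertices form a $2r$-independent set.
\end{proof}

Theorems~\ref{thm-dom} and~\ref{thm-ind} together give (\ref{eq-chain}).

\begin{proof}[Proof of Theorem~\ref{thm-lower}(b)]
Let $F$ consist of a set $A$ of $n=w-3r$ terminals, every two joined by a thread of length $2r$. Then $\wcol_{2r}(F)\le n+2r$.
Each ball of radius $r$ contains at most two terminals, and so $\dom_r^\star(F,A)\ge n/2$. By Lemma~\ref{lemma-apex}, the graph $F^+$ has the required properties.
\end{proof}

\section{Domination versus independence}\label{sec-near}

In this section we prove (\ref{eq-near}). Fix a graph $G$ with at least one edge and an ordering with weak $2r$-coloring number $w=\wcol_{2r}(G)\ge 2$, and let $\alpha=\alpha_{2r}(G)$.
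A set $S$ \emph{hits} a vertex $u$ if $S\cap Q_r(u)\neq\emptyset$. A \emph{transversal} is a set that hits every vertex, and $\tau$ denotes the least size of a transversal.
Every transversal is $r$-dominating, so it suffices to bound $\tau$. The case $r=1$ is easy.

\begin{observation}\label{obs-one}
If $r=1$, then $\tau\le w\alpha$.
\end{observation}
\begin{proof}
Start with $S=\emptyset$. Repeatedly select the largest vertex $v$ not hit by $S$, and add $Q_2(v)$ to $S$. If $u<v$ is at distance at most $2$ from $v$, then the smallest vertex of a shortest path
between them is not $v$, and thus it lies in $Q_1(u)\cap Q_2(v)$. Hence the selected vertices form a $2$-independent set.
\end{proof}

For general $r$, we start from a quadratic bound, a variant of the greedy arguments of~\cite{apxdomin,bosek}.

\begin{lemma}\label{lemma-quad}
We have $\tau\le 2w^2\alpha$.
\end{lemma}
\begin{proof}
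Let $P$ be a maximal set of vertices whose sets $Q_r$ are pairwise disjoint. The union of these sets is a transversal, so $\tau\le w|P|$.
Each $u\in P$ points to at most $w-1$ other vertices of $P$, at most one through each vertex of $Q_{2r}(u)\setminus\{u\}$.
Hence the graph joining the vertices of $P$ at distance at most $2r$ is $(2w-2)$-degenerate, and $|P|\le 2w\alpha$.
\end{proof}

This proof uses only the sizes of the sets $Q_k(v)$. For abstract set systems with the same intersection pattern, a nearly quadratic bound is necessary, as shown by Sgall~\cite{sgall}.
We therefore need Observation~\ref{obs-basic}(ii). Let $\Gamma$ be the graph on $V(G)$ in which $g<h$ are adjacent when $g\in Q_{2r}(h)$.
Every set $S$ spans at most $w|S|$ edges of $\Gamma$, and each set $Q_r(u)$ is a clique of $\Gamma$.

The proof has three steps. First, we find a set $X$ of size $w^{O(1)}\alpha$ such that vertices outside $X$ are of little help in building a transversal.
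Second, we sort the vertices of $G$ into types according to their relation to $X$. Third, we show that a constant fraction of the types can always be hit using only $O(r^2w\alpha)$ vertices of $X$.

\begin{lemma}\label{lemma-core}
For every $m\ge 1$, there is a transversal $X$ of size at most $6wm^2\tau$ such that every transversal $S$ satisfies $|S\cap X|>\tau/4$ or $|S\setminus X|>m\tau$.
\end{lemma}
\begin{proof}
Start with a smallest transversal $X$. While some transversal $S$ violates the conclusion, perform a step: in the $i$-th step, let $T_i=S\cap X$ and $F_i=S\setminus X$, and add $F_i$ to $X$.
The sets $F_i$ are pairwise disjoint.

Let $i\neq j$. If $u$ is not hit by $T_i\cup T_j$, then $Q_r(u)$ meets both $F_i$ and $F_j$, and thus it contains an edge of $\Gamma$ between them.
Hence $T_i\cup T_j$ together with one end of each such edge is a transversal, and there are at least $\tau/2$ edges between $F_i$ and $F_j$.
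After $n$ steps we have $\binom n2\tau/2\le w\cdot nm\tau$, so $n\le 4wm+1$. The process therefore stops with $|X|\le\tau+(4wm+1)m\tau\le 6wm^2\tau$.
\end{proof}

From now on, let $X$ be the set given by Lemma~\ref{lemma-core} for $m=4w^7$. By Lemma~\ref{lemma-quad}, we have $|X|\le 192w^{17}\alpha\le w^{25}\alpha$.

A \emph{type system} is a family $\Xi$ of disjoint nonempty subsets of $V(G)$, called \emph{types}, in which each type $\xi$ is assigned a set $Z_\xi\subseteq X$ of size at most $5rw$
and a vertex $h_\xi\in Z_\xi$ so that the following conditions hold.
\begin{itemize}
\item[(T1)] For every $u\in\xi$, we have $h_\xi\in Q_r(u)$.
\item[(T2)] If $u\in\xi$ points through a vertex $g\in X$ to a vertex of any type of $\Xi$, then $g\in Z_\xi$.
\end{itemize}
Note that a subfamily of a type system is a type system.

\begin{lemma}\label{lemma-types}
Let $L=\lceil 25\log_2w\rceil$. There exist a set $X'\subseteq X$ of size at most $\alpha$ and at most $(L+1)^{r-1}+1$ type systems, each with at most $w^{4r+21}\alpha$ types,
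such that every vertex not hit by $X'$ belongs to a type of one of these systems.
\end{lemma}
\begin{proof}
The singletons $\xi=\{u\}$ for $u\in X$ form one system, with $h_\xi=u$ and $Z_\xi=Q_{2r}(u)\cap X$.

Let $X_0=X$, and let $X_{i+1}$ consist of the vertices of $X_i$ with more than $4w$ neighbors in $\Gamma[X_i]$. Then $|X_{i+1}|\le|X_i|/2$, and so $X'=X_L$ has size at most $\alpha$.
For $i<L$ and $h\in X_i\setminus X_{i+1}$, let $d(h)=i$, and let $Z(h)$ consist of $h$ and its neighbors in $\Gamma[X_i]$. Thus $|Z(h)|\le 4w+1$.
For a dummy symbol $\bot$, let $d(\bot)=L$ and $Z(\bot)=\emptyset$.

Consider a vertex $u\notin X$ not hit by $X'$. For $1\le a\le r$, let $h_a(u)$ be a vertex of $Q_a(u)\cap X$ minimizing $d$, or $\bot$ if this set is empty.
Since $X$ is a transversal, $h_r(u)\neq\bot$. Group these vertices $u$ into types according to the tuple $(h_1(u),\ldots,h_r(u))$.
For the type $\xi$ with tuple $(h_1,\ldots,h_r)$, let $h_\xi=h_r$ and $Z_\xi=Z(h_1)\cup\dots\cup Z(h_r)$. Group the types into systems according to $(d(h_1),\ldots,d(h_{r-1}))$.
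Each $h_a$ belongs to $Z(h_r)\cup\{\bot\}$, so the number of types is at most $|X|(4w+2)^{r-1}\le w^{4r+21}\alpha$.

It remains to check (T2). Suppose that $u$ and $v$ belong to types of the same system and that $u$ points to $v$ through $g\in X$ at level $a$. Since $v\notin X$, we have $a\ge 1$.
If $a<r$, then $d(h_a(u))=d(h_a(v))\le d(g)<L$. If $a=r$, then $g\in Q_r(u)$, and again $d(h_a(u))\le d(g)<L$.
Since $h_a(u)\in Q_a(u)$ and $g\in Q_{2r-a}(u)$, Observation~\ref{obs-basic}(ii) shows that these two vertices are equal or adjacent in $\Gamma$. Hence $g\in Z(h_a(u))$.
\end{proof}

A set \emph{kills} a type if it hits all its vertices. The next lemma is the heart of the argument. Let
$$t=5(r+2)\alpha,\qquad k=5rwt,\qquad\text{and}\qquad f=72w^8t.$$

\begin{lemma}\label{lemma-kill}
For every nonempty type system $\Xi$, some set $S$ with $|S\cap X|\le 2k$ and $|S\setminus X|\le 2f$ kills more than $|\Xi|/32$ of its types.
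\end{lemma}
\begin{proof}
Suppose not. Call a set $S$ \emph{cheap} if $|S\cap X|\le k$ and $|S\setminus X|\le f$; thus the union of two cheap sets kills at most $|\Xi|/32$ types.
We will find a $2r$-independent set of size greater than $\alpha$.

\medskip\noindent\emph{Unavoidable vertices.}
We first assign to each type $\xi$ a set $H_\xi$ disjoint from $X$. Say that $S$ \emph{blocks} $\xi$ if $S\cup F$ kills $\xi$ for some set $F$
of size at most $w^3$ disjoint from $X\cup H_\xi$. Initially all sets $H_\xi$ are empty. While some cheap set blocks more than $|\Xi|/4$ types, perform a step:
in the $i$-th step, call this set $R_i$, and for each type $\xi$ that it blocks, add a corresponding set $F=F_{i,\xi}$ to $H_\xi$.
For fixed $\xi$, the sets $F_{i,\xi}$ are pairwise disjoint.

Suppose that $n\ge 4$ steps have been performed, and that $\xi$ was blocked in $b_\xi$ of them. If $\xi$ was blocked in steps $i\neq j$ and $R_i\cup R_j$ does not kill $\xi$,
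then $Q_r(u)$ meets both $F_{i,\xi}$ and $F_{j,\xi}$ for some $u\in\xi$, and so $\Gamma$ has an edge between these sets. Since $H_\xi$ spans at most $nw^4$ edges, we have
$$\frac1{|\Xi|}\sum_{\xi\in\Xi}\binom{b_\xi}2\le\frac1{32}\binom n2+nw^4.$$
The average of $b_\xi$ is at least $n/4$. By convexity, $\frac n8\bigl(\frac n4-1\bigr)\le\frac{n^2}{64}+nw^4$, and thus $n\le 64w^4+8\le 72w^4$.
Hence the process stops. At that point $|H_\xi|\le 72w^7$ for each $\xi$, and every cheap set blocks at most $|\Xi|/4$ types. We keep these sets $H_\xi$ fixed.

\medskip\noindent\emph{Choosing the types.}
Let
$$K_\xi=Z_\xi\cup\bigcup_{h\in H_\xi}\bigl(Q_{2r}(h)\setminus X\bigr).$$
Choose types $\xi_1,\ldots,\xi_t$ independently and uniformly at random, and let $S_i=\bigcup_{j\neq i}K_{\xi_j}$. The set $S_i$ is cheap and independent of $\xi_i$, so it blocks $\xi_i$
with probability at most $1/4$. Fix an outcome in which the set $I$ of indices $i$ such that $S_i$ does not block $\xi_i$ has size at least $3t/4$.

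\medskip\noindent\emph{Choosing the vertices.}
For $i\in I$ and $u\in\xi_i$, the \emph{petal} of $u$ is the set $Q_r(u)\setminus(X\cup H_{\xi_i})$. Since $S_i$ does not block $\xi_i$, we can successively choose $w^2$ vertices of $\xi_i$
(repetitions allowed) that are not hit by $S_i$ and whose petals are disjoint from each other and from $Q_{2r}(h_{\xi_i})$. Indeed, each choice has to avoid at most $w^3$ vertices outside $X\cup H_{\xi_i}$.
Call these vertices the \emph{candidates} of $i$, and let $u_i$ be a uniformly random candidate, chosen independently for each $i\in I$.
For distinct $i,j\in I$, we have $h_{\xi_j}\in S_i$, and so $h_{\xi_j}\notin Q_r(u_i)$. By (T1), it follows that $h_{\xi_i}\neq h_{\xi_j}$ and $u_i\neq u_j$.

Suppose that $g$ lies in the petal of a candidate of $i$. Then $g$ is adjacent to $h_{\xi_i}$ in $\Gamma$ and $g\notin Q_{2r}(h_{\xi_i})$, so $h_{\xi_i}\in Q_{2r}(g)$.
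For a given $g$, this holds for at most $w$ indices $i$, and for each of them $g$ lies in the petal of $u_i$ with probability at most $1/w^2$.
Hence for each $j\in I$, the expected number of indices $i\neq j$ such that $Q_{2r}(u_j)$ meets the petal of $u_i$ is at most $1$.
Fix an outcome with at most $|I|$ such pairs $(j,i)$ in total. By Turán's theorem, some set $I'\subseteq I$ of size at least $|I|/3\ge t/4$ contains no such pair.

For $i\in I'$, let $\ell_i$ be the least $a\in\{0,\ldots,r\}$ such that $Q_a(u_i)$ meets $H_{\xi_i}$, or $\infty$ if there is none. There is a set $J\subseteq I'$ of size at least
$t/(4(r+2))>\alpha$ on which $\ell_i$ is constant.

\medskip\noindent\emph{Independence.}
Since $|J|>\alpha$, there are distinct $i,j\in J$ such that $u_j$ points to $u_i$, say through $g$ at level $a$. We have $g\in Q_r(u_i)$, and thus $g\notin S_i$.
By (T2), this implies $g\notin X$. By the choice of $I'$, the vertex $g$ is not in the petal of $u_i$. Therefore $g\in H_{\xi_i}$, and $\ell_j=\ell_i\le a$.
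Pick $g'\in Q_a(u_j)\cap H_{\xi_j}$. Since $g\in Q_{2r-a}(u_j)$, Observation~\ref{obs-basic}(ii) gives $g\in Q_{2r}(g')$ or $g'\in Q_{2r}(g)$.
In the first case $g\in K_{\xi_j}\subseteq S_i$, and in the second case $g'\in K_{\xi_i}\subseteq S_j$. Both are impossible, since $S_i$ does not hit $u_i$ and $S_j$ does not hit $u_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Only (\ref{eq-near}) remains. Let $N=\lceil 32(4r+21)\ln w\rceil$ and $M=(L+1)^{r-1}+1$. To each type system from Lemma~\ref{lemma-types}, apply Lemma~\ref{lemma-kill} up to $N$ times,
each time discarding the killed types. At most $\alpha$ types of the system remain, and each remaining type $\xi$ is killed by the single vertex $h_\xi$.
The union of $X'$ and of all sets and vertices used is a transversal $S$. With $\beta=M(2kN+\alpha)+\alpha$, we have
$$|S\cap X|\le\beta\qquad\text{and}\qquad|S\setminus X|\le 2fNM\le\frac fk\beta\le 16w^7\beta.$$
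By the choice of $X$, either $\beta>\tau/4$ or $16w^7\beta>4w^7\tau$. In both cases
$$\dom_r(G)\le\tau<4\beta=O\bigl(r^3(L+1)^{r-1}w\ln w\bigr)\cdot\alpha,$$
with an absolute implied constant. Since $L+1=O(\ln w)$ and $r^3\le 4^r$, this gives (\ref{eq-near}).
\end{proof}

\section{Graphs with superlinear ratio}\label{sec-lower}

It remains to prove Theorem~\ref{thm-lower}(c). The construction shows that the division into $(L+1)^{r-1}$ systems in Lemma~\ref{lemma-types} reflects a real obstacle.
We create many terminals at pairwise distance at most $2r$. Most pairs are connected through a grid of cells, and each terminal may declare a few exceptions, which are connected in another way.
The idea of meeting all but a few sets and treating the rest separately also occurs in the set systems of Balodis et al.~\cite{balodis}; here the main difficulty is to keep the weak coloring number small.

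Fix $r\ge 3$ and a positive integer $L$, and let $K=L^{r-1}$, $s=2^{(r-1)L}$ and $W=Ks$. A \emph{class} is an integer vector $(i_1,\ldots,i_{r-1})$ with $(a-1)L<i_a\le aL$ for all $a$.
Each of the $K$ classes has $K$ \emph{rows}, and each row has $s$ \emph{blocks}. Let $i_a(x)$ be the $a$-th coordinate of the class of a row $x$. Write $x\to_ay$ if
$$i_a(y)-i_a(x)=\max_b|i_b(y)-i_b(x)|.$$
For any two rows $x$ and $y$, possibly equal, there exists $a$ such that $x\to_ay$ or $y\to_ax$.

The branch vertices of our graph $F$ are terminals and \emph{hubs}. Each hub has a \emph{level} in $\{1,\ldots,r-1\}$, and there are two kinds of hubs.
\begin{itemize}
\item For each ordered pair of rows $(x,y)$, possibly equal, there is a \emph{cell} $C_{x,y}$ of $\lceil s/K\rceil$ \emph{cell hubs} of level $r-1$, which belong to the row $x$.
Let $C_{x,*}=\bigcup_yC_{x,y}$ and $C_{*,x}=\bigcup_yC_{y,x}$. Both sets have size at most $2W$.
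\item Whenever $x\to_ay$ and $\mu$ is a block of $y$, divide the blocks of $x$ into $2^{i_a(x)}$ parts of equal size and create one \emph{block hub} for each part.
These hubs belong to the block $\mu$ and to the row $y$, and they have level $a$ and \emph{scale} $i_a(y)$. For a block $\lambda$ of $x$, let $g(\lambda,\mu,a)$ be the hub of the part containing $\lambda$.
\end{itemize}
Let $c=\sum_{z\in\mathbb Z^{r-1}}2^{-\|z\|_\infty}$, which is finite. A block of a row $y$ has $\sum_{x\to_ay}2^{i_a(x)}\le cK2^{i_a(y)}$ hubs of level $a$. Since $i_1(y)<\dots<i_{r-1}(y)$,
\begin{equation}\label{eq-hubs}
\text{a block of $y$ has at most $2cK2^{i_a(y)}\le 2cW$ hubs of level at most $a$.}
\end{equation}

A thread from a terminal to a hub of level $a$ will be either \emph{short}, of length $a$, or \emph{long}, of length $2r-a$. For each row $x$, each block $\lambda$ of $x$, each set $E$ of at most $K$ rows,
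and each choice of one hub from every cell $C_{x,y}$ with $y\notin E$, create a terminal belonging to $\lambda$ and $x$. Join it
\begin{itemize}
\item by short threads to the chosen cell hubs and to all hubs of $\lambda$, and
\item by long threads to all hubs of $C_{*,x}$, and to $g(\lambda,\mu,a)$ whenever $\mu$ is a block of a row $y\in E$ and $x\to_ay$.
\end{itemize}
Let $A$ be the set of terminals. Note that the ends of a short thread belong to the same row, and also to the same block unless one of them is a cell hub.

\begin{lemma}\label{lemma-constr}
Every two terminals of $F$ are at distance at most $2r$, and $\dom_r(F,A)\ge KW/2$.
\end{lemma}
\begin{proof}
Let $u$ and $v$ be terminals with blocks $\lambda$ and $\mu$, rows $x$ and $y$, and sets of rows $E_u$ and $E_v$. If $y\notin E_u$, then the hub of $C_{x,y}$ chosen for $u$ is joined to $u$
by a short thread and to $v$ by a long one. The case $x\notin E_v$ is symmetric. Otherwise, we may assume that $x\to_ay$, and then $g(\lambda,\mu,a)$ is joined to $u$ by a long thread and to $v$ by a short one.
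In each case the two lengths add up to $2r$.

Take a smallest set that $r$-dominates $A$, and replace each internal vertex of a thread by both ends of the thread. We obtain a set $D$ of at most $2\dom_r(F,A)$ branch vertices that still $r$-dominates $A$.
A path of length at most $r$ from $z\in D$ to a terminal $v$ consists of short threads, and it has no cell hub in its interior because $2(r-1)>r$.
Hence either $z$ belongs to the block of $v$, or $z$ is one of the cell hubs chosen for $v$.

Suppose that fewer than $s$ vertices of $D$ belong to some row $x$. Then some block $\lambda$ of $x$ has no vertex in $D$, and the set $E$ of rows $y$ with $C_{x,y}\subseteq D$ has size less than $K$.
Choosing a hub outside $D$ in each of the other cells $C_{x,y}$, we obtain a terminal of $\lambda$ that is not dominated. Therefore $|D|\ge K^2s=KW$.
\end{proof}

\begin{lemma}\label{lemma-constr-wcol}
We have $\wcol_{2r}(F)\le c'W$, where $c'$ depends only on $r$.
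\end{lemma}
\begin{proof}
Order the cell hubs first, then the block hubs by increasing scale, and then the terminals. By Observation~\ref{obs-thread}, it suffices to bound $|Q_{2r}(z)|$ for a branch vertex $z$; let $x$ be its row.
Consider $g\in Q_{2r}(z)\setminus\{z\}$, and a path $P$ of length at most $2r$ from $z$ to $g$ with smallest vertex $g$. Since $P$ contains a hub, $g$ is a hub.
If $g$ is a block hub, then $P$ contains no cell hub.

The path $P$ contains at most one long thread. The hub of that thread is an end of $P$, since otherwise the two threads of $P$ at this hub would have total length at least $2r$ and both ends of $P$ would be terminals.
This leaves three cases.

\emph{All threads of $P$ are short.} Then either $g\in C_{x,*}$, or $g$ belongs to the same block as $z$. By (\ref{eq-hubs}), there are at most $2W+2cW$ such hubs.

\emph{$P$ ends with a long thread from a terminal $v$ to $g$.} Then $v$ belongs to the row $x$. If $g$ is a cell hub, then $g\in C_{*,x}$.
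Otherwise $v$ and $z$ belong to the same block $\lambda$, and $g=g(\lambda,\mu,a)$ for a block $\mu$ of a row $y$ with $x\to_ay$.
If $z=v$, then $y$ is one of the at most $K$ rows in the set $E$ of $z$. If $z\neq v$, then $P$ enters $v$ from a hub $h$ of $\lambda$, whose level $b$ satisfies $b+2r-a\le 2r$.
As $g<h$, comparing scales gives $i_a(y)\le i_b(x)\le i_a(x)$. Since $x\to_ay$, the row $y$ is one of the $K$ rows in the class of $x$.
In total, this case accounts for at most $2W+2(r-1)Ks$ hubs.

\emph{$P$ starts with a long thread from the hub $z$ to a terminal $v$.} The row $y$ of $v$ is determined by $z$. If $g$ is a cell hub, then $g\in C_{y,*}$.
Otherwise $z$ is a block hub, of some level $a$, and $g$ belongs to the block of $v$. This is one of the $s/2^{i_a(y)}$ blocks in the part for which $z$ was created.
The rest of $P$ has length at most $a$, so the level of $g$ is at most $a$. By (\ref{eq-hubs}), this case accounts for at most
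$$2W+\frac s{2^{i_a(y)}}\cdot 2cK2^{i_a(y)}=2W+2cW$$
hubs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lower}(c)]
Given $w$, take the largest $L$ such that $c'W+r\le w$. Increasing $L$ by one multiplies $W$ by at most $4^{r-1}$, and thus $W=\Theta(w)$ and $L=\Theta(\ln w)$, with constants depending only on $r$.
By Lemmas~\ref{lemma-apex}, \ref{lemma-constr} and~\ref{lemma-constr-wcol}, we have $\wcol_{2r}(F^+)\le w$, $\alpha_{2r}(F^+)\le 2$, and
\[\dom_r(F^+)\ge\tfrac12WL^{r-1}=\Omega(w\ln^{r-1}w).\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{alon}
N.~Alon, \emph{Piercing $d$-intervals}, Discrete Comput. Geom., 19 (1998), pp.~333--334.

\bibitem{amiri}
S.~A. Amiri, P.~Ossona de Mendez, R.~Rabinovich, and S.~Siebertz, \emph{Distributed domination on graph classes of bounded expansion}, arXiv:1702.02848, 2017.

\bibitem{balodis}
K.~Balodis, S.~Ben-David, M.~Göös, S.~Jain, and R.~Kothari, \emph{Unambiguous DNFs and Alon--Saks--Seymour}, in Proceedings of FOCS 2021.

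\bibitem{bansal}
N.~Bansal and S.~W. Umboh, \emph{Tight approximation bounds for dominating set on graphs of bounded arboricity}, Inform. Process. Lett., 122 (2017), pp.~21--24.

\bibitem{split}
R.~Bar-Yehuda, M.~M. Halldórsson, J.~Naor, H.~Shachnai, and I.~Shapira, \emph{Scheduling split intervals}, SIAM J. Comput., 36 (2006), pp.~1--15.

\bibitem{bdmm}
M.~Bonamy, Z.~Dvořák, L.~Michel, and D.~Mikšaník, \emph{Characterization of sparse monotone graph classes with bounded domination-to-2-independence ratio}, arXiv:2601.15082, 2026.

\bibitem{bosek}
B.~Bosek, W.~Nadara, M.~Pilipczuk, and A.~Zych-Pawlewicz, \emph{Dynamic domination and independence in sparse graphs}, arXiv:2607.22384, 2026.

\bibitem{chlebik}
M.~Chlebík and J.~Chlebíková, \emph{Approximation hardness of dominating set problems in bounded degree graphs}, Inform. and Comput., 206 (2008), pp.~1264--1275.

\bibitem{dgkr}
I.~Dinur, V.~Guruswami, S.~Khot, and O.~Regev, \emph{A new multilayered PCP and the hardness of hypergraph vertex cover}, SIAM J. Comput., 34 (2005), pp.~1129--1146.

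\bibitem{dumas}
M.~Dumas, \emph{Constant-factor approximation of maximum distance-2 independent set in graphs of bounded merge-width}, arXiv:2606.31369, 2026.

\bibitem{apxdomin}
Z.~Dvořák, \emph{Constant-factor approximation of the domination number in sparse graphs}, European J. Combin., 34 (2013), pp.~833--840.

\bibitem{apxlp}
Z.~Dvořák, \emph{On distance $r$-dominating and $2r$-independent sets in sparse graphs}, J. Graph Theory, 91 (2019), pp.~162--173; arXiv:1710.10010.

\bibitem{ky}
H.~A. Kierstead and D.~Yang, \emph{Orderings on graphs and game coloring number}, Order, 20 (2003), pp.~255--264.

\bibitem{lovasz}
L.~Lovász, \emph{On the ratio of optimal integral and fractional covers}, Discrete Math., 13 (1975), pp.~383--390.

\bibitem{sgall}
J.~Sgall, \emph{Solution of a covering problem related to labelled tournaments}, J. Graph Theory, 23 (1996), pp.~111--118.

\bibitem{sun}
H.~Sun, \emph{An improved approximation bound for minimum weight dominating set on graphs of bounded arboricity}, in Proceedings of WAOA 2021, Lecture Notes in Comput. Sci. 12982, pp.~39--47.

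\end{thebibliography}

\end{document}
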